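\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cory}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\lm}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Alb}{\mathrm{Alb}}
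\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Pluriharmonic Maps from Compact K\"ahler Manifolds into Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper is about the global structure of pluriharmonic maps, the maps
of a complex manifold which are harmonic on every holomorphic curve. When
the target is a compact symmetric space, they satisfy the same zero
curvature equation as harmonic maps of surfaces. The Weierstrass
representation of Dorfmeister, Pedit and Wu \cite{DPW} was extended to them
by Dorfmeister and Eschenburg \cite{DE}, and to superspace by Khemar
\cite{Kh}. These representations describe the solutions on a contractible
domain. They do not say what the solutions on a compact domain are.

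That question has an answer when there is no monodromy. Uhlenbeck \cite{Uh}
proved that a harmonic sphere in $\U(n)$ is a finite product of unitons, and
Ohnita and Valli \cite{OV} extended this to simply connected compact complex
manifolds (see also \cite{Se,Va}). On complex tori one has the maps of
finite type \cite{BFPP,Mc}, and on Riemann surfaces of higher genus there
are maps with non-abelian monodromy \cite{He}. In higher dimension there are
therefore three evident constructions: pulling back from curves, pulling
back from tori, and adding unitons. We determine how far an arbitrary
pluriharmonic map can be from these.

Our first result (Theorem~\ref{main}) is a structure theorem with no
hypothesis on the map or on the fundamental group. \emph{Let $X$ be a
compact K\"ahler manifold and $G\subset\U(n)$ a compact connected group.
After blowing up $X$, every pluriharmonic map $X\to G$ is obtained by adding
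finitely many unitons to the pull-back of a pluriharmonic map $\psi$ defined
on a principal torus bundle over a projective manifold $Y$ of general type,
with $\dim Y$ at most the semisimple rank of $G$. Moreover $\partial\psi$
has rank at most $n$.} Neither bound depends on $X$. By the Cartan
immersion, the theorem applies to maps into any compact symmetric space.

For maps into $S^2$ or $S^3$ it follows that the three constructions give
everything. Our second result (Theorem~\ref{exotic}) is that this fails in
general. \emph{There is a pluriharmonic map from a smooth projective surface
into $\U(4)$ which cannot be obtained from curves, tori and unitons, even on
a ramified cover.} We construct it by an integral transform of Lawson's
minimal surface of genus five in $S^3$. So the theory in higher dimension
does not reduce to that of surfaces and tori.

We regard a pluriharmonic map as a family of $\lm$-connections in the sense
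of Deligne and Simpson \cite{Si}, as is done for surfaces in $S^3$ in
\cite{Hi,He}, and we take direct images of this family. In degree zero they
remove unitons, and in degree one they produce new maps. The manifold $Y$
comes from the factorization theorems for representations of K\"ahler groups
due to Zuo, Katzarkov, Jost--Zuo and Campana--Claudon--Eyssidieux
\cite{Zuo,Ka,JZ,CCE}, which we quote. Torus fibrations over varieties of
general type appear for a single representation in \cite{CCE}, and the
rank two deformations of the trivial representation are described in
\cite{MPPS}. On monodromy groups our transform is the middle convolution of
Katz \cite{Katz}, or the construction of Long and Moody \cite{Lo}. The way we
obtain a definite Hermitian form is that of Deligne and Mostow \cite{DM}.

Here is the plan. Section~\ref{s1} fixes the notation. In section~\ref{s2}
we express pluriharmonic maps and unitons by holomorphic data on
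$X\times\C$, and in section~\ref{s3} we show that these data descend along
fibrations. Section~\ref{s4} studies the monodromy, and section~\ref{s5}
contains the structure theorem. In section~\ref{s6} we construct the
transform of the Lawson surface. The last section shows that it does not
come from curves and tori.

\section{Definitions and Notations}\label{s1}

Manifolds are connected. A \emph{fibration} is a surjective holomorphic map
with connected fibres between compact complex manifolds; it is surjective on
fundamental groups. A \emph{modification} is a projective bimeromorphic
morphism $X'\to X$ of manifolds. It does not change the fundamental group,
and $X'$ is K\"ahler or projective if $X$ is. When we modify $X$ we pull back
all objects and keep their names. The letter $\Delta$ denotes a small disc
about $0\in\C$, which we shrink when needed, and
$\Delta^*=\Delta\smallsetminus\{0\}$.

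Let $\varphi\colon X\to\U(n)$ be a smooth map on a complex manifold, and
split $\alpha=\varphi^{-1}d\varphi=\alpha'+\alpha''$ into types. Then
$\varphi$ is pluriharmonic if and only if $d+\alpha_\lm$ is flat for all
$\lm\in\C^*$, where
\begin{equation}\label{lax}
\alpha_\lm=\tfrac12(1-\lm^{-1})\alpha'+\tfrac12(1-\lm)\alpha''
\end{equation}
(see \cite{OV}). The \emph{monodromy} of $\varphi$ is the family of holonomy
representations $\rho_\lm\colon\pi_1(X)\to\GL_n(\C)$ of these connections.
It is holomorphic in $\lm$, unitary for $|\lm|=1$ and trivial for
$\lm=\pm1$.

Let $\Omega\U(n)$ be the group of smooth loops equal to $1$ at $\lm=1$. An
\emph{extended solution} is a map $E\colon\tilde X\to\Omega\U(n)$ on the
universal cover such that $E^{-1}dE$ has the form (\ref{lax}); then $E_{-1}$
is pluriharmonic. Let $H_+\subset L^2(S^1,\C^n)$ be the Hardy space. A smooth
map $E$ is an extended solution if and only if $W=EH_+$ satisfies
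\begin{equation}\label{hor}
\bar\partial W\subset W,\qquad \partial W\subset\lm^{-1}W
\end{equation}
in every direction (see \cite{Se}).

\begin{defn}
Let $L$ be a smooth subbundle of $X\times\C^n$, and let $\Pi_L,\Pi_L^\perp$
be the orthogonal projections on $L$ and $L^\perp$. Let $E$ be an extended
solution of $\varphi$. If $E(\Pi_L+\lm\Pi_L^\perp)$ is again an extended
solution, we say that $\varphi(\Pi_L-\Pi_L^\perp)$ is obtained from $\varphi$
by adding a uniton.
\end{defn}

Adding a uniton changes $d+\alpha_\lm$ by a gauge transformation, so it
preserves the conjugacy class of each $\rho_\lm$.

\begin{rmk}\emph{
A compact symmetric space $G/G_0$ with involution $\tau$ is mapped into $G$
by the totally geodesic immersion $gG_0\mapsto g\tau(g)^{-1}$, and a compact
group is totally geodesic in some $\U(n)$. We always regard maps into these
spaces as maps into $\U(n)$; the unitons need not respect the smaller target.
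If $Z\colon\R^{2|2}\to X$ is a superfield with $\bar DZ=0$, then
$Z^*\alpha_\lm$ is flat, so $\varphi\circ Z$ is superharmonic in the sense of
\cite{Kh}.}
\end{rmk}

\section{Weierstrass data on a compact manifold}\label{s2}

Let $U$ be $\C$ or $\Delta$, with coordinate $t$, and let
$U^*=U\smallsetminus\{0\}$. A \emph{flat bundle} on $X\times U^*$ is a
holomorphic vector bundle with a flat holomorphic connection $\nabla$ in the
directions of $X$. This is the same as a holomorphic vector bundle on $U^*$
with an action of $\pi_1(X)$. We shall often use that sections of a reflexive
sheaf extend across analytic subsets of codimension at least two.

\begin{defn}
A flat family of order $e$ on $X\times U$ is a reflexive coherent sheaf $\E$
which is a flat bundle on $X\times U^*$ and satisfies
$t^e\nabla\E\subset\Omega^1_X\otimes\E$. Two flat families are equivalent if
there is a flat isomorphism between them on $X\times U^*$ which is
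meromorphic along $t=0$.
\end{defn}

\begin{defn}
A Weierstrass datum on $X$ is a locally free flat family of order $1$ on
$X\times\C$, with coordinate $\lm$, whose monodromy is trivial at $\lm=\pm1$,
together with a smooth parallel Hermitian metric on $X\times S^1$.
Equivalences of Weierstrass data are required to preserve the metrics.
\end{defn}

The next statement is the global form of the representation of
\cite{DPW,DE}.

\begin{thm}\label{dict}
Let $X$ be a compact complex manifold.
\begin{itemize}
\item[(i)] A Weierstrass datum of rank $n$, with a smooth unitary frame along
$\{x_0\}\times S^1$, determines a pluriharmonic map $X\to\U(n)$ with the same
monodromy for $|\lm|=1$.
\item[(ii)] Every pluriharmonic map $X\to\U(n)$ is obtained in this way, up to
a constant left factor.
\item[(iii)] If two data are equivalent and their frames correspond, then on
a modification of $X$ the second map is obtained from the first by adding
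finitely many unitons.
\end{itemize}
\end{thm}

\pf (i) Extend the frame to $\tilde X\times S^1$ by parallel transport. Let
$W(x)\subset L^2(S^1,\C^n)$ be the closure of the boundary values, read in
this frame, of the holomorphic sections of $\E$ on $\{x\}\times\{|\lm|\le1\}$.
On the product of a ball and a disc, $\E$ has a holomorphic frame. Its matrix
$g(x,\lm)$ in the parallel frame is holomorphic in $x$, and $W=gH_+$. The form
$g^{-1}dg$ is the connection matrix, so it extends to the unit disc with at
most a simple pole at $0$. Hence (\ref{hor}) holds. By the Iwasawa
decomposition \cite{PS}, $W=EH_+$ for a unique smooth
$E\colon\tilde X\to\Omega\U(n)$. A deck transformation multiplies $E$ on the
left by a loop of monodromy matrices, equal to $1$ at $\lm=\pm1$. Thus $E_{-1}$
is defined on $X$.

(ii) Give the trivial bundle on $X\times\C$ the holomorphic structure
$\bar\partial+\frac12(1-\lm)\alpha''$, the connection
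$\partial+\frac12(1-\lm^{-1})\alpha'$ and the standard metric and frame. The
construction in (i) returns $\varphi(x_0)^{-1}\varphi$.

(iii) Multiplying $W_2$ by an even power of $\lm$ does not change the second
map. So we may assume $\lm^NW_1\subset W_2\subset W_1$. Put
$W^j=W_2+\lm^jW_1$ for $0\le j\le N$. The quotient $W_1/\lm^NW_1$ is a
holomorphic vector bundle of finite rank on $X$, and $W^j/\lm^NW_1$ is a sum of
two holomorphic subbundles. It is therefore a subbundle on a Zariski open
set, and extends from there as a subbundle on a modification. We keep the
notation $W^j$ for the extension. The conditions (\ref{hor}) and
$\lm W^j\subset W^{j+1}\subset W^j$ hold on the open set, hence everywhere.
If $W^j=E^jH_+$, then $(E^j)^{-1}W^{j+1}=L_j\oplus\lm H_+$ for a smooth
subbundle $L_j$ defined on $X$. Thus
$E^{j+1}=E^j(\Pi_{L_j}+\lm\Pi_{L_j}^\perp)$. Since $W^0=W_1$ and $W^N=W_2$,
this proves (iii).\fin

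\section{Descent along a fibration}\label{s3}

\subsection{Removal of the indeterminacy}

The direct image of a vector bundle need not be locally free. The following
lemma corrects this by blowing up $X$ alone, so that the product structure of
$X\times U$ is kept.

\begin{lemma}\label{resol}
Let $X$ be compact and let $\E$ be a flat family of order $e$ on $X\times U$.
There is a modification $\nu\colon X'\to X$ such that the reflexive hull of
$\nu^*\E$ is a locally free flat family of order $e$.
\end{lemma}

\pf The sheaf $\E$ is locally free outside $Z\times\{0\}$, where $Z$ is a
proper analytic subset of $X$. Let $n$ be its rank and fix $x\in X$. Among
generators of $\E$ near $(x,0)$ choose $n$ which are independent at some point
of $\{x\}\times\Delta^*$. They span a free subsheaf $\cA$. Their determinant is
a section of the line bundle $\det\E$ which does not vanish identically on
$\{x\}\times\Delta$. So it is a unit times a Weierstrass polynomial $w$ in $t$.
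By Cramer's rule, on a neighbourhood $V\times\Delta$ of $(x,0)$,
$$\cA\subset\E\subset\cB:=w^{-1}\cA .$$
As an $\cO_V$-module, $\cB/\cA$ is a vector bundle of finite rank, and
$\E/\cA$ is a coherent subsheaf. It is a subbundle outside $Z$, because there
$\E\to\cB$ is injective on every slice $\{x'\}\times\Delta$. Write its
Pl\"ucker coordinates without common factor, and let $I$ be the ideal which
they generate.

The germ of $I$ at a point $x'$ does not depend on these choices. Indeed, the
roots of $w(x',\cdot)$ other than $0$ contribute a direct summand of $\cB/\cA$
in which $\E/\cA$ is a subbundle, so they can be ignored. Let $(\cA',w')$ be
another choice. Then $\cA,\cB,\cA',\cB'$ all lie between $ww'\cA$ and
$(ww')^{-1}\cA$. Passing from either pair to this larger pair only composes
the Pl\"ucker vector with an embedding of vector bundles. Thus $I$ is a
coherent ideal on $X$. Let $\nu$ be a modification on which it becomes
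invertible.

On $V'=\nu^{-1}(V)$ the subbundle $\E/\cA$ extends to a subbundle of
$\nu^*(\cB/\cA)$, stable under multiplication by $t$. Let $\E'$ be its inverse
image in $\nu^*\cB$. The quotient $\nu^*\cB/\E'$ is flat over $V'$. Hence $\E'$
is flat over $V'$, and its restriction to each slice is a subsheaf of a free
sheaf on a disc. It follows that $\E'$ is locally free.

Outside $\nu^{-1}(Z)\times\{0\}$, both $\E'$ and $\nu^*\E$ are subsheaves of
$\nu^*\cB$ with quotient flat over $V'$. They agree over a dense open subset of
$V'$, so they are equal there. Since $\nu^{-1}(Z)\times\{0\}$ has codimension at
least two, $\E'$ is the reflexive hull of $\nu^*\E$ and is preserved by
$t^e\nabla$.\fin

\subsection{The descent theorem}

\begin{thm}\label{descent}
Let $f\colon X\to Y$ be a fibration and let $\E$ be a flat family of order $e$
on $X\times U$ whose monodromy factors through $\pi_1(Y)$. Then the reflexive
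hull $\F$ of $(f\times\mathrm{id})_*\E$ is a flat family of order $e$ on
$Y\times U$, and its reflexive pull-back is equivalent to $\E$.
\end{thm}

\pf We write $f$ for $f\times\mathrm{id}$. Over $U^*$ we have $\E=f^*\F^\circ$
for a flat bundle $\F^\circ$ on $Y\times U^*$. By Grauert's theorem $f_*\E$ is
coherent, and over $U^*$ it equals $\F^\circ$ because $f_*\cO=\cO$. The maps
$f^*f_*\E\to\E$ and $f_*\E\to\F$ are maps of coherent sheaves which are
isomorphisms over $U^*$. This gives the meromorphic isomorphism.

Let $s$ be a local section of $f_*\E$ and $v$ a local vector field on $Y$. The
section $f^*(t^e\nabla_vs)$ of $\E$ is defined for $t\ne0$. Where $f$ is a
submersion, $v$ has a local lift $\tilde v$ and this section equals
$t^e\nabla_{\tilde v}f^*s$, so it extends across $t=0$. The remaining set has
codimension at least two. Hence $t^e\nabla$ preserves $f_*\E$, and therefore
$\F$.\fin

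\begin{cory}\label{cordesc}
Let $\varphi\colon X\to\U(n)$ be pluriharmonic, and suppose that its monodromy
factors through a fibration $f\colon X\to Y$. After modifying $X$ and $Y$,
there is a pluriharmonic map $\psi\colon Y\to\U(n)$ such that $\varphi$ is
obtained from $\psi\circ f$ by adding finitely many unitons.
\end{cory}

\pf The parallel metric and the condition at $\lm=\pm1$ descend with the flat
bundle. Apply Theorem~\ref{descent}, Lemma~\ref{resol} and
Theorem~\ref{dict}.\fin

When $Y$ is a point we recover the factorization of \cite{Uh,OV}.

\section{The monodromy}\label{s4}

Let $X$ be a compact K\"ahler manifold and $\varphi\colon X\to G\subset\U(n)$ a
pluriharmonic map, where $G$ is compact and connected. ``Very general'' will
mean outside a countable subset of $S^1$. Let $\Gamma$ be the quotient of
$\pi_1(X)$ by the intersection of the kernels of all the $\rho_\lm$.

\begin{lemma}\label{general}
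Let $\lm\in S^1$ be very general, and let $H$ be the Zariski closure of the
image of $\rho=\rho_\lm$.
\begin{itemize}
\item[(i)] $\rho$ is faithful on $\Gamma$.
\item[(ii)] In any algebraic representation of $H$, an eigenvalue of an
element of $\Gamma$ which is an algebraic number is equal to $1$.
\item[(iii)] $H$ is connected and reductive, and the image of $\Gamma$ in
every algebraic quotient of $H$ is torsion-free.
\item[(iv)] The representation of $\pi_1(X)$ in each simple factor of
$H^{\mathrm{ad}}=H/Z(H)$ is non-rigid, that is, its class is not isolated in
the character variety.
\end{itemize}
\end{lemma}

\pf For $\gamma\ne1$ in $\Gamma$, the function $\rho_\lm(\gamma)-1$ has
finitely many zeros on $S^1$. This gives (i). Every algebraic representation
of $H$ is a subquotient of a sum $T$ of tensor products of $\C^n$ and its
dual. If $c\ne1$ is algebraic, the holomorphic function
$\det(c-T(\rho_\lm(\gamma)))$ does not vanish at $\lm=1$. There are countably
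many such functions, which gives (ii). The group $H$ is reductive because
$\rho$ is unitary. By (ii) there is no torsion in any algebraic quotient, and
in particular $H/H^0$ is trivial. Finally, a rigid representation has an
algebraic character. By (ii) its image would consist of unipotent elements,
and so could not be Zariski dense in a simple group.\fin

We use the following known results.

\begin{thm}\label{quoted}
Let $X$ be a compact K\"ahler manifold and let $r$ be a Zariski dense
representation of $\pi_1(X)$ in a connected semisimple complex algebraic group
$H'$, with torsion-free image.
\begin{itemize}
\item[(i)] \emph{(\cite[Th\'eor\`eme 1 and \S2]{CCE})} After modifying $X$,
there is a fibration $f\colon X\to Y$ onto a projective manifold of general
type such that $r$ factors through $\pi_1(Y)$. An irreducible subvariety
through a very general point of $X$ is contracted by $f$ if and only if the
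fundamental group of its normalization has finite image under $r$.
\item[(ii)] \emph{(\cite{Zuo}, \cite[Corollary 4.2]{Ka}, \cite{JZ})} If $H'$ is
simple and $r$ is non-rigid, then $\dim Y\le\rank H'$.
\end{itemize}
\end{thm}

Part (ii) is stated in the references for projective manifolds and up to a
finite \'etale cover. One applies it to $Y$; the dimension of the base in (i)
is unchanged by such a cover. We count a point as being of general type.

We apply (i) to $\pi_1(X)\to\Gamma/Z(\Gamma)\subset H^{\mathrm{ad}}$, and from
now on $f\colon X\to Y$ denotes the resulting fibration. Up to bimeromorphic
equivalence it depends only on $\Gamma$, and not on the very general $\lm$.

\begin{lemma}\label{base}
We have $\dim Y\le\rank H^{\mathrm{ad}}$, and the Albanese map of $Y$ is
generically finite onto its image.
\end{lemma}

\pf By Lemma~\ref{general} and Theorem~\ref{quoted}, each simple factor $H_j$
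of $H^{\mathrm{ad}}$ gives a fibration $X\to Y_j$ with $\dim Y_j\le\rank H_j$.
The components of a general fibre of $X\to\prod Y_j$ have trivial monodromy in
$H^{\mathrm{ad}}$, so $f$ contracts them. This proves the inequality.

Let $\Gamma_k$ be the set of $\gamma\in\Gamma$ with
$\rho_\lm(\gamma)=1+O((\lm-1)^k)$. Then $\Gamma_1=\Gamma$,
$[\Gamma,\Gamma_k]\subset\Gamma_{k+1}$ and $\bigcap\Gamma_k=1$. The leading
coefficient embeds $\Gamma_k/\Gamma_{k+1}$ in the vector space
$\mathfrak{gl}_n(\C)$.

Let $Z$ be a general fibre of the Stein factorization of $Y\to\Alb(Y)$. Let
$N\subset\Gamma$ be the inverse image of the image of $\pi_1(Z)$ in
$\Gamma/Z(\Gamma)$; it is a normal subgroup. Suppose that $N$ is not central,
and let $k$ be maximal with $[\Gamma,N]\subset\Gamma_k$. For a suitable
$\gamma$, the map $x\mapsto[\gamma,x]$ is a non-zero homomorphism
$N\to\Gamma_k/\Gamma_{k+1}$. It kills $Z(\Gamma)$. It also kills $[\Gamma,N]$,
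so it is invariant under conjugation. We obtain a non-zero class in
$H^1(Z,\C)$ which is invariant under the monodromy of the fibration. By the
global invariant cycle theorem \cite[4.1.1]{De2} it comes from $H^1(Y,\C)$.
But $H^1(Y,\C)$ restricts to zero on $Z$. So $N$ is central, and $Z$ is a point
by Theorem~\ref{quoted}(i).\fin

\section{The structure theorem}\label{s5}

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold, $G\subset\U(n)$ a compact connected
group and $\varphi\colon X\to G$ a pluriharmonic map. After a modification of
$X$, there exist a holomorphic principal bundle $P\to Y$ whose group is a
compact complex torus, a holomorphic map $F\colon X\to P$ and a pluriharmonic
map $\psi\colon P\to\U(n)$ such that:
\begin{itemize}
\item[(i)] $\varphi$ is obtained from $\psi\circ F$ by adding finitely many
unitons,
$$\varphi=(\psi\circ F)\,(\Pi_{L_1}-\Pi_{L_1}^\perp)\cdots
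(\Pi_{L_N}-\Pi_{L_N}^\perp);$$
\item[(ii)] $Y$ is a projective manifold of general type with generically
finite Albanese map, and $\dim Y\le\rank[G,G]$;
\item[(iii)] $\psi^{-1}\partial\psi\colon T^{1,0}P\to\mathfrak{gl}_n(\C)$ has
rank at most $n$ at every point.
\end{itemize}
\end{thm}

\pf We take the fibration $f\colon X\to Y$ of section~\ref{s4}. Since
$H\subset G^\C$, assertion (ii) follows from Lemma~\ref{base}.

\medskip
\noindent\emph{Step 1: the torus bundle.} Let $K$ be the kernel of
$\pi_1(X)\to\pi_1(Y)$, and let $\Lambda$ be its image in
$\pi_1(\Alb X)=H_1(X,\Z)/\text{torsion}$. The image of $K$ in $\Gamma$ is
central. Suppose that $k\in K$ maps to $0$ in $\Lambda$. On an irreducible
summand of $\rho$ it acts as a scalar whose determinant is a root of unity, so
by Lemma~\ref{general}(ii) it acts trivially. Hence all the $\rho_\lm$ factor
through the image of $\pi_1(X)$ in $\pi_1(Y)\times\pi_1(\Alb X)$.

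The manifold $P_0=Y\times_{\Alb Y}\Alb X$ is a principal bundle over $Y$ under
the torus $B_0=\ker(\Alb X\to\Alb Y)$. Its fundamental group is the fibre
product of $\pi_1(Y)$ and $\pi_1(\Alb X)$ over $\pi_1(\Alb Y)$. By the exact
sequence $K\to H_1(X,\Z)\to H_1(Y,\Z)\to0$, the lattice $\Lambda$ has finite
index in $\pi_1(B_0)$. So the image of $\pi_1(X)$ has finite index in
$\pi_1(P_0)$. Let $P$ be the corresponding cover and $F\colon X\to P$ the lift of
the natural map. Then $\varpi\colon P\to Y$ is a principal bundle under
$B=\mathrm{Lie}(B_0)/\Lambda$, the map $F$ is surjective on fundamental groups,
and every $\rho_\lm$ factors through $\pi_1(P)$.

Let $\E$ be the Weierstrass datum of $\varphi$. Over $\C^*$ we have
$\E=F^*\G^\circ$ for a flat bundle $\G^\circ$ on $P\times\C^*$, with a parallel
metric over $S^1$ and trivial monodromy at $\pm1$. We must extend $\G^\circ$
across $\lm=0$. Theorem~\ref{descent} does not apply directly, because $F$ need
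not be surjective.

\medskip
\noindent\emph{Step 2: decomposition near $\lm=0$.} The parallel endomorphisms
of $\E$ form a sheaf of algebras on $\C$. It is the kernel of
$$\lm\nabla\colon\mathrm{pr}_*\mathrm{End}\,\E\longrightarrow
\mathrm{pr}_*(\Omega^1_X\otimes\mathrm{End}\,\E),$$
so it is coherent and torsion-free. The same holds for its centre $\cZ$, which
therefore has a global basis $c_1,\dots,c_m$. For $k\in K$, the matrix
$\rho_\lm(k)$ commutes with the monodromy and with all parallel endomorphisms.
So it defines a section of $\cZ$ over $\C^*$.

This matrix is diagonalizable for $\lm$ outside a discrete subset of $\C^*$. To
see this, let $\mathsf q$ be the square-free part of its characteristic
polynomial over the field of meromorphic functions. Then
$\mathsf q(\rho_\lm(k))$ is nilpotent, and it is normal for $|\lm|=1$, so it
vanishes identically.

Put $\lm=t^e$, with $e$ such that the eigenvalues of the $c_l$ are holomorphic
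in $t\in\Delta$. Let $\E_1,\dots,\E_s$ be the joint generalized eigensheaves of
the $c_l$ in the pull-back of $\E$. They are saturated subsheaves preserved by
$t^e\nabla$, hence flat families of order $e$. Their direct sum is equivalent to
$\E$, and they are permuted by the group $\mu_e$ of $e$-th roots of unity. By
the preceding paragraph, $K$ acts on $\E_i$ by a character $\chi_i(t)$ of
$\Lambda$.

We claim that
\begin{equation}\label{char}
\chi_i(t)(k)=\exp\Big(-\int_k\eta_i(t)\Big),\qquad
\eta_i(t)=t^{-e}a_i(t)+b_i(t),
\end{equation}
where $a_i(t)$ is a holomorphic and $b_i(t)$ an antiholomorphic $1$-form on $X$,
both holomorphic in $t\in\Delta$. Indeed, the line bundle $\det\E_i$ on
$X\times\Delta$ has torsion Chern class. By the exponential sequence and Hodge
theory, it is a fixed unitary flat line bundle with its $\bar\partial$-operator
changed by an antiholomorphic form $b(t)$. Its connection has order $e$, so it
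differs from the unitary one by $t^{-e}a(t)+b(t)$ with $a(t)$ a holomorphic
form. Divide this form by the rank of $\E_i$. We obtain (\ref{char}) up to a
character of $\Lambda$ a power of which is independent of $t$, and which is
thus itself independent of $t$. It can be absorbed by adding a constant
harmonic form to $\eta_i$.

\medskip
\noindent\emph{Step 3: the extension.} The form $\eta_i$ comes from $\Alb X$. So
$d+\eta_i$ defines a flat family $\cL_i$ of rank one and order $e$ on
$P\times\Delta$. The monodromy of $\E_i\otimes F^*\cL_i^{-1}$ is trivial on $K$.
Let $\F_i$ be its descent to $Y$ given by Theorem~\ref{descent}, and set
$$\G_i=\varpi^*\F_i\otimes\cL_i,\qquad \G=\G_1\oplus\dots\oplus\G_s .$$
The pull-back of $\G$ by $F$ is equivalent to $\E$. Since $F$ is surjective on
fundamental groups, $\G$ is identified with $\G^\circ$ for $t\ne0$.

The extension $\G_i$ does not depend on the choice of $\eta_i$. The difference
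$c(t)$ of two choices has periods in $2\pi\mathrm{i}\Z$ on $\Lambda$, so these
periods are constant. Hence $c(t)-c(t_0)$ is pulled back from $Y$. The flat
bundle $d+c(t_0)$ on $P$ has no monodromy on $\Lambda$, so it is also pulled back
from $Y$. The two choices of $\cL_i$ thus differ by a line bundle from
$Y\times\Delta$, and by the projection formula they give the same $\G_i$.
Consequently the action of $\mu_e$ on the pull-back of $\G^\circ$ extends to $\G$.

By Lemma~\ref{resol} we may modify $Y$ so that all the $\F_i$ are locally free.
We pull back $P$, and modify $X$ so that $F$ stays holomorphic. The
$\mu_e$-invariant part of the direct image of $\G$ under $t\mapsto\lm=t^e$ is
then locally free and preserved by $\lm\nabla$, and it equals $\G^\circ$ for
$\lm\neq0$. It extends $\G^\circ$ to a Weierstrass datum on $P$ whose pull-back by
$F$ is equivalent to $\E$. Theorem~\ref{dict} gives $\psi$ and proves (i).

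\medskip
\noindent\emph{Step 4: the rank.} Let $v\in\mathrm{Lie}(B)$, viewed as a
holomorphic vertical vector field. The polar part of $\nabla_v$ on $\G_i$ is
that of the scalar $t^{-e}a_i(t)(v)$. These $s$ polar parts form a
$\mu_e$-invariant element of $(t^{-e}\cO/\cO)^s$. As $t^{-e}\cO/\cO$ is the
regular representation of $\mu_e$, the invariants have dimension $s$. If the
polar parts vanish, then $\partial_vW\subset W$, that is $\partial_v\psi=0$. So
$\partial\psi$ has rank at most $\dim Y+s$.

A generic linear combination of the $c_l$ has at least $s$ distinct eigenvalues
for $\lm$ outside a discrete set. Hence, for very general $\lm$, the
representation $\rho_\lm$ has at least $s$ summands. This gives
$\rank H^{\mathrm{ad}}\le n-s$, and (iii) follows from Lemma~\ref{base}.\fin

\begin{cory}
Let $\varphi\colon X\to\U(n)$ be a pluriharmonic map on a compact K\"ahler
manifold. After a modification of $X$:
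\begin{itemize}
\item[(i)] on each component of a general fibre of the Albanese map, $\varphi$
is a constant times a finite product of unitons; in particular this holds on
all of $X$ if $b_1(X)=0$;
\item[(ii)] if $X$ dominates no variety of general type of dimension between
$1$ and $n-1$, then $\varphi$ is obtained by adding unitons to a map pulled
back from $\Alb X$;
\item[(iii)] if $\varphi$ takes values in $S^3=\SU(2)$, then it is obtained by
adding unitons to a map pulled back from $\Alb X$ or from a compact Riemann
surface.
\end{itemize}
\end{cory}

\pf The map $F$ is constant on the components in (i), because $Y\to\Alb Y$ is
generically finite. In (ii), $Y$ is a point and $P=\Alb X$. In (iii), either $H$
is abelian and again $Y$ is a point, or $H=\SL_2(\C)$. In the second case $Y$ is a
curve and the torsion-free group $\Gamma$ has trivial centre, so
Corollary~\ref{cordesc} applies.\fin

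\begin{rmk}\emph{
The unitons are needed for the bounds. The Cartan embedding of a Grassmannian
in $\U(n)$ is pluriharmonic, and its rank can be $\lfloor n^2/4\rfloor$. The rank
$n$ is attained by the map $\mathrm{diag}(e^{2\pi\mathrm{i}\,\mathrm{Re}z_j})$ on
$(\C/\Z[\mathrm{i}])^n$.}
\end{rmk}

\section{The Euler transform of a Lawson surface}\label{s6}

\subsection{A Fuchsian system}

Let $\zeta=e^{2\pi\mathrm{i}/6}$, and let $u\colon\Sigma\to S^3\subset\C^2$ be
Lawson's embedded minimal surface $\xi_{5,1}$ of genus five \cite{La}. We need
only the following facts (see also \cite{HH}). The rotation
$(z_1,z_2)\mapsto(\zeta z_1,z_2)$ induces a holomorphic automorphism $\sigma$ of
$\Sigma$ of order six. The quotient map $x\colon\Sigma\to\PP^1$ is totally
ramified at four points $\hat q_1,\dots,\hat q_4$ and unramified elsewhere. We
choose the coordinate so that the points $q_j=x(\hat q_j)$ are finite.

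Near $\hat q_j$ there is a coordinate $y$ with $y^6=x-q_j$ and
$\sigma^*y=\zeta^{\varepsilon_j}y$. Here $\varepsilon_j=\pm1$, because $\sigma$
turns the tangent plane through the same angle as the rotation. The sum of the
$\varepsilon_j$ is divisible by $6$, so we may assume
$\varepsilon=(1,1,-1,-1)$.

Identify $S^3$ with $\SU(2)$ by the first column. Then $u\circ\sigma=gug$ with
$g=\mathrm{diag}(\zeta^{1/2},\zeta^{-1/2})$. Hence
$s\mapsto\mathrm{diag}(1,\zeta^{-1})\,\sigma^*s$ defines an action of $\Z/6$ on
the Weierstrass datum $\E$ of $u$. Let $\cV$ be the vector bundle on
$\PP^1\times\C$ of invariant sections of $\E(\hat q_3+\hat q_4)$. If $s_1,s_2$ is
a local frame of $\E$ at $\hat q_j$ made of eigenvectors for $1$ and $\zeta^{-1}$,
then $s_1,y^{\varepsilon_j}s_2$ is a frame of $\cV$. For $\lm\ne0$ the $s_i$ can be
taken parallel. So $\cV$ has a logarithmic connection with exponents
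$0,\varepsilon_j/6$ at $q_j$, and it has degree $0$.

We add to this connection the scalar form $\frac16\,d\log((x-q_3)(x-q_4))$, and
call the result $\nabla$. It has exponents $0,\frac16$ at every $q_j$ and scalar
residue $-\frac13$ at $\infty$. Let $\VV_\lm$ be its local system. It is unitary
for $|\lm|=1$. For $\lm=\pm1$ the bundle $\E$ has a global parallel frame of
eigenvectors, so $\VV_{\pm1}$ is a sum of two characters with values in the sixth
roots of unity.

\begin{lemma}\label{lawson}
\begin{itemize}
\item[(i)] The bundle $\cV_\lm$ on $\PP^1$ is trivial for $|\lm|=1$ and for
$\lm$ near $0$.
\item[(ii)] For very general $\lm\in S^1$, the local system $\VV_\lm$ is
irreducible and has infinite image in $\PGL_2(\C)$.
\end{itemize}
\end{lemma}

These facts are essentially in \cite{He,HH}; we include the short proofs.

\medskip
\pf (i) It is enough to show that $\cV_\lm(-\infty)$ has no non-zero section for
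$|\lm|=1$ and for $\lm=0$. Such a section gives a non-zero map from a line
bundle of degree $6-2=4$ to $\E_\lm$. For $|\lm|=1$ this is impossible, since
$\E_\lm$ is unitary flat.

For $\lm=0$, the field $\alpha'$ is holomorphic on $\E_0$. It is nilpotent and
nowhere zero because $u$ is a conformal immersion. Its kernel $T$ satisfies
$\E_0/T\cong T\otimes K_\Sigma$, so $\deg T=-4$. Our map would therefore split
$0\to T\to\E_0\to\E_0/T\to0$. The Chern connection $d+\frac12\alpha$ has
curvature proportional to $[\alpha'\wedge\alpha'']$, which preserves $T$. So the
second fundamental form $\beta$ of $T$ is holomorphic. It is a constant multiple
of the Hopf differential of $u$ (see \cite{Hi,He}), and it is not zero because
$u$ is not totally geodesic. The extension class is represented by $-\beta^*$,
whose Serre pairing with $\beta$ is non-zero. So the sequence does not split.

(ii) If the monodromy of $u$ were trivial for all $\lm$, then $u$ would be a
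finite product of unitons by Corollary~\ref{cordesc}. In $\U(2)$ one uniton then
suffices \cite{Uh,Se}, and $u$ would lie in a great sphere. So, by
Lemma~\ref{general}, the very general monodromy of $u$ is an infinite subgroup
of $\SU(2)$. Hence $\VV_\lm$ has infinite projective image. If it were reducible,
it would be a sum of two characters of order dividing $6$, and its image would
be finite.\fin

By (i), on $\PP^1\times\Delta$ we can write
\begin{equation}\label{fuchs}
\nabla=d+A(x)\,dx,\qquad A(x)=\sum_{j=1}^4\frac{A_j(\lm)}{x-q_j},\qquad
\sum_jA_j=\tfrac13\,\mathrm{Id}.
\end{equation}
Here $\lm A_j$ is holomorphic, and for $\lm\neq0$ the matrix $A_j$ has eigenvalues
$0$ and $\frac16$.

\subsection{The transform}

Put $a_1=\frac16$, $a_2=\frac12$, $C=\C\smallsetminus\{q_1,\dots,q_4\}$ and
$$S=\{p=(p_1,p_2)\in C\times C:\ p_1\neq p_2\}.$$
Consider the flat connection
$$\nabla+a_1\,d\log(x-p_1)+a_2\,d\log(x-p_2)$$
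in the variables $x,p_1,p_2$, and let $\VV_{\lm,p}$ be its local system for fixed
$p$. As $\frac13+a_1+a_2=1$, this connection is regular at $x=\infty$ on the bundle
$\cV(-\infty)$. Let $\iota$ be the inclusion in $\PP^1$ of the complement of the
six points $q_j,p_i$, and define
$$\cU_{\lm,p}=H^1(\PP^1,\iota_*\VV_{\lm,p}).$$
The local monodromy at $p_1$ is a scalar different from $1$, so $H^0$ and $H^2$
vanish for every $\lm\ne0$. The Euler characteristic is $4-(4+2+2)=-4$. Thus
$\cU$, with its Gauss--Manin connection, is a flat bundle of rank $4$ on
$S\times\C^*$.

\begin{lemma}\label{euler}
\begin{itemize}
\item[(i)] $\cU$ has a smooth parallel positive definite Hermitian metric on
$S\times S^1$.
\item[(ii)] For $\lm=\pm1$ its monodromy is finite.
\item[(iii)] For $\lm\in\Delta^*$, the forms
$$\omega_j(v)=\frac{v\,dx}{(x-q_j)(x-p_1)(x-p_2)},\qquad v\in\im A_j,$$
identify $\cU_{\lm,p}$ with $\bigoplus_j\im A_j$, and
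\begin{equation}\label{gm}
\nabla_{\partial/\partial p_1}\omega_j(v)=\frac1{p_1-q_j}\Big(\sum_{k=1}^4
\frac{q_k-p_2}{p_1-p_2}\,\omega_k(A_kv)-(1-a_1)\,\omega_j(v)\Big).
\end{equation}
The same formula holds with $(p_1,a_1)$ and $(p_2,a_2)$ exchanged.
\end{itemize}
\end{lemma}

\pf Let $\Omega_\cV$ be the sheaf of logarithmic $1$-forms with values in
$\cV_\lm(-\infty)$ whose residues lie in the images of the residues of the
connection. Near each point the connection is a direct sum of rank one
connections with exponents in $[0,1)$. So the complex
$\cV_\lm(-\infty)\to\Omega_\cV$ is a resolution of $\iota_*\VV_{\lm,p}$. When
$\cV_\lm$ is trivial, $\cV_\lm(-\infty)=\cO(-1)^2$ has no cohomology, and therefore
\begin{equation}\label{holo}
\cU_{\lm,p}=H^0(\PP^1,\Omega_\cV).
\end{equation}

(i) For $|\lm|=1$ the local system is unitary, and the cup product gives a
parallel Hermitian form on $\cU$. By Lemma~\ref{lawson}, (\ref{holo}) holds. On a
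ramified cover which kills the local monodromies, a section $\omega$ of
$\Omega_\cV$ becomes a holomorphic $1$-form with values in a unitary flat bundle.
The Hermitian form is then a positive multiple of $\int|\omega|^2$.

(ii) For $\lm=\pm1$ the local system in $(x,p)$ is defined over $\Z[\zeta]$, which
is discrete in $\C$. So the monodromy of $\cU$ preserves a lattice as well as a
definite form.

(iii) The first assertion follows from (\ref{holo}) by partial fractions. Put
$\theta=dx/((x-p_1)(x-p_2))$. By (\ref{fuchs}) we have $\sum A_k+a_1+a_2=1$, so the
covariant differential in $x$ of $v/(x-p_1)$ is
$$\Big(\sum_k\frac{(q_k-p_2)A_kv}{x-q_k}
-\frac{(1-a_1)(p_1-p_2)\,v}{x-p_1}\Big)\theta .$$
This form is zero in $\cU$. (Poles of any order are allowed at $p_1$, since the
local monodromy there has no eigenvalue $1$.) On the other hand
$$\nabla_{\partial/\partial p_1}\omega_j(v)=\frac{1-a_1}{x-p_1}\,\omega_j(v)
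=\frac{1-a_1}{p_1-q_j}\Big(\frac{v\,\theta}{x-p_1}-\omega_j(v)\Big).$$
Eliminating $v\theta/(x-p_1)$ gives (\ref{gm}).\fin

Choose a holomorphic nowhere vanishing vector $e_j(\lm)$ on $\Delta$ which spans
$\im A_j$ for $\lm\ne0$, and put $\omega_j=\omega_j(e_j)$. Then $A_ke_j=c_{kj}e_k$
with $\lm c_{kj}$ holomorphic. By (\ref{gm}), the frame $\omega_1,\dots,\omega_4$
extends $\cU$ to a locally free flat family of order $1$ on $S\times\C$.

\begin{lemma}\label{local}
Let $\lm\in\C^*$.
\begin{itemize}
\item[(i)] The local monodromy of $\cU$ is a complex reflection of order $3$
around $p_i=q_j$, and a scalar of finite order around $p_i=\infty$.
\item[(ii)] Around the diagonal $p_1=p_2$ it has order $3$ and two eigenspaces of
dimension $2$. Loops parallel to the diagonal, with $p_1-p_2$ constant and small,
act on the non-trivial eigenspace with the same character as on $\VV_\lm$.
\end{itemize}
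\end{lemma}

\pf By analytic continuation we may assume $\lm\in\Delta^*$. By (\ref{gm}), the
connection is logarithmic at general points of $p_i=q_j$ and of $p_i=\infty$. The
residue along $p_i=q_j$ has rank one and trace $\frac16-1+a_i$, which is
$-\frac23$ or $-\frac13$. The residue along $p_i=\infty$ is the scalar $1-a_i$.
This proves (i).

Adding (\ref{gm}) to its analogue for $p_2$, we see that the derivative along
$\partial/\partial p_1+\partial/\partial p_2$ has no pole on the diagonal. So the
connection is logarithmic there too. At $p_1=p_2=z$ this derivative is
$$\nabla_z\,\omega_j(v)=\sum_k\frac{2z-q_j-q_k}{(z-q_j)^2}\,\omega_k(A_kv)
-\frac{4}{3(z-q_j)}\,\omega_j(v).$$
Define a map $\kappa$ onto $\C^2$ by $\kappa(\omega_j(v))=v/(z-q_j)$. The residue
along the diagonal is $R\,\omega=\sum_k(q_k-z)\,\omega_k(A_k\kappa(\omega))$. It
vanishes on $\ker\kappa$, and $\kappa R=-\frac13\kappa$. So $R$ is diagonalizable
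with eigenvalues $0,0,-\frac13,-\frac13$. Using $\sum A_k=\frac13$ again, we find
$$\kappa(\nabla_z\omega_j(v))=-\frac{v}{(z-q_j)^2}+\frac{A(z)v}{z-q_j}
=\Big(\frac{d}{dz}+A(z)\Big)\kappa(\omega_j(v)).$$
Thus the connection induced along the diagonal on the $-\frac13$ eigenbundle of
$R$ is (\ref{fuchs}). As the residue is non-resonant, (ii) follows.\fin

\subsection{Compactification}

Let $\tilde S\to S$ be a finite cover on which the monodromy of $\cU$ at
$\lm=\pm1$ is trivial. Let $X_0$ be the blow-up of $\PP^1\times\PP^1$ at the five
points $(q_j,q_j)$ and $(\infty,\infty)$, so that $X_0\smallsetminus S$ has normal
crossings. Choose a smooth projective surface $X\supset\tilde S$ mapping to $X_0$
such that $D=X\smallsetminus\tilde S$ has simple normal crossings.

\begin{thm}\label{compact}
After a modification of $X$, the flat bundle $\cU$ extends to a Weierstrass datum
on $X$. It therefore defines a pluriharmonic map $\varphi\colon X\to\U(4)$.
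\end{thm}

\pf We first show that there is no monodromy around $D$. Let $|\lm|=1$. The
monodromy around an exceptional curve of $X_0$ is the product of three matrices
of finite order, given by Lemma~\ref{local}, and it commutes with each of them.
Taking determinants on its eigenspaces, we see that its eigenvalues are roots
of unity. A loop around a component of $D$ maps to a product of powers of
commuting loops around boundary curves of $X_0$. So its eigenvalues are roots of
unity too. They depend continuously on $\lm\in S^1$ and equal $1$ at $\lm=1$, so
they are always $1$. A unitary matrix with this property is the identity. By
analyticity the same holds for all $\lm\in\C^*$. Hence $\cU$ extends to a flat
bundle on $X\times\C^*$, and the metric extends by parallel transport.

It remains to extend $\cU$ across $D\times\{0\}$. For $\lm\in\Delta^*$, the algebraic
connection (\ref{gm}) is logarithmic at the general points of the boundary of $S$
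in $\PP^1\times\PP^1$. So it has regular singularities \cite[II.4.1]{De1}. The
matrix which relates $(\omega_j)$ to a local parallel frame is therefore
meromorphic along $D$ for each $\lm$, and so is its inverse. Their Laurent
coefficients are holomorphic in $\lm$. Some bound $N$ for the orders of the poles
holds for uncountably many $\lm$, hence for all $\lm\in\Delta^*$.

Put $\cM=\bigoplus_j\cO(-ND)\,\omega_j$ on $X\times\Delta$. Over $\Delta^*$ we have
$\cU(-2ND)\subset\cM\subset\cU$. Let $\cM'$ be the coherent sheaf of meromorphic
sections generated from $\cM$ by applying at most $4N$ operators $\lm\nabla_v$,
where the $v$ are local holomorphic vector fields on $X$. Over $\Delta^*$ it is
contained in $\cU$. It also contains every parallel section $s$, since in
coordinates with $D\subset\{z_1z_2=0\}$ the section
$\nabla_{z_1}^{2N}\nabla_{z_2}^{2N}((z_1z_2)^{2N}s)$ is a non-zero constant multiple
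of $s$. So $\cM'=\cU$ over $\Delta^*$, and clearly also on $\tilde S\times\Delta$.
Since $D\times\{0\}$ has codimension two, the reflexive hull of $\cM'$ is a flat
family of order $1$. We conclude by Lemma~\ref{resol} and Theorem~\ref{dict}.\fin

\section{A pluriharmonic map which does not come from curves and tori}\label{s7}

\begin{thm}\label{exotic}
Let $\varphi\colon X\to\U(4)$ be the pluriharmonic map of Theorem~\ref{compact}.
\begin{itemize}
\item[(i)] For very general $\lm\in S^1$, the Zariski closure of its monodromy
contains $\SL_4(\C)$.
\item[(ii)] Let $h\colon X'\to X$ be a surjective holomorphic map from a compact
K\"ahler manifold. Let $F\colon X'\to P$ be a holomorphic map to a principal torus
bundle over a product $C_1\times\dots\times C_m$ of compact Riemann surfaces. Then
there is no pluriharmonic map $\psi\colon P\to\U(4)$ such that $\varphi\circ h$ is
obtained from $\psi\circ F$ by adding unitons.
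\end{itemize}
In particular, the manifold $Y$ of Theorem~\ref{main} is a surface for this map.
\end{thm}

\pf Fix a very general $\lm\in S^1$, and let $\rho$ be the monodromy of $\cU$ on $S$.

(i) Fix $p_2$ and use the coordinate $\xi=1/(x-p_2)$. With $\xi_1=1/(p_1-p_2)$,
$$(x-p_1)^{a_1}(x-p_2)^{a_2}=(\xi_1-\xi)^{a_1}\,\xi^{-a_1-a_2}\,\xi_1^{-a_1}.$$
So, up to a character, the restriction of $\cU$ to the line $p_2=\text{const}$ is
the middle convolution of a rank one twist of $\VV_\lm$. Middle convolution with
a non-trivial Kummer system takes an irreducible local system of rank at least
two to an irreducible one \cite[\S2.8--2.9]{Katz} (see also \cite{DR}). By
Lemma~\ref{lawson} this restriction is irreducible. The fundamental group of the
line is generated by loops around the $q_j$ and $\infty$, and the last one acts as
a scalar. Hence the image of $\rho$ contains four unitary reflections of order $3$
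which generate an irreducible group.

Let $\mathfrak g\subset\mathfrak{gl}_4(\C)$ be the complexified Lie algebra of the
closure of the image of $\rho$. By Lemmas~\ref{local}(ii) and~\ref{lawson}(ii), this
image is infinite modulo scalars. So $\mathfrak g$ is not scalar, and it fails to
commute with one of the four reflections $r$. Let $v$ be a unit root of $r$. As
$r$ has order $3$, the three eigenspaces of $\mathrm{Ad}\,r$ are the centralizer of
$r$ and the spaces $\{wv^*\}$ and $\{vw^*\}$, with $w\perp v$. Since $\mathfrak g$ is
stable under $\mathrm{Ad}\,r$ and under adjoints, the space
$M=\{w\perp v: wv^*\in\mathfrak g\}$ is not zero.

Put $L=\C v\oplus M$. The elements $wv^*$ and $vw^*$ with $w\in M$ generate
$\mathfrak{sl}(L)$, and the centralizer of $r$ in $\mathfrak g$ preserves $\C v$ and
$M$. So $L$ is $\mathfrak g$-invariant and $\mathfrak{sl}(L)$ is a simple ideal of
$\mathfrak g$. If $r'$ is another of the reflections, $\mathfrak{sl}(r'L)$ is also a
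simple ideal. If it were a different one, it would commute with
$\mathfrak{sl}(L)$ and so act trivially on $L$. But $L\cap r'L\neq0$, because $L$ has
dimension at least two and meets the mirror of $r'$. Hence $r'L=L$. By
irreducibility $L=\C^4$. The monodromy group of $\varphi$ has finite index in the
image of $\rho$, so (i) follows.

(ii) Let $\bar\rho\colon\pi_1(X')\to\PGL_4(\C)$ be the projective monodromy of
$\varphi\circ h$. The image of $\pi_1(X')$ has finite index in $\pi_1(X)$, so
$\bar\rho$ is Zariski dense. If $\psi$ existed, $\bar\rho$ would vanish on the
kernel of $\pi_1(X')\to\pi_1(P)$.

Let $N_i$ be the kernel of $\pi_1(X')\to\pi_1(C_i)$. As $\PGL_4(\C)$ is simple,
$\bar\rho(N_i)$ is trivial or Zariski dense. Suppose that all of them are dense.
The intersection $N$ of the $N_i$ contains their iterated commutator, so $N$ and
$[N,N]$ have dense image. But $N$ maps to an abelian subgroup of $\pi_1(P)$, so
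$\bar\rho$ vanishes on $[N,N]$. This is a contradiction. Hence
$\bar\rho(N_i)=1$ for some $i$.

Let $D_0\subset X$ be a curve lying over the diagonal. Its monodromy has finite
index in that of a punctured tubular neighbourhood of the diagonal of
$C\times C$. By Lemmas~\ref{local}(ii) and~\ref{lawson}(ii), it is reducible and
infinite modulo scalars. Let $D'$ be a resolution of a component of $h^{-1}(D_0)$
which maps onto $D_0$. Then $\bar\rho(\pi_1(D'))$ is infinite and not Zariski dense.

Consider the map $D'\to C_i$. If it is constant, then $\pi_1(D')$ maps into $N_i$
and has trivial image under $\bar\rho$. If it is not constant, then $\pi_1(D')$ maps
onto a subgroup of finite index in $\pi_1(C_i)$, and its image under $\bar\rho$ is
Zariski dense. Both cases are impossible.\fin

\begin{rmk}\emph{
Direct sums and tensor products of maps pulled back from several curves and tori
are pulled back from the product, so they are covered by (ii). The proof uses
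only the monodromy. It therefore also excludes any further transformation which
preserves the conjugacy classes of the $\rho_\lm$, such as dressing. By
Theorem~\ref{main} there is no such example in $\U(2)$. We have not decided whether
there is one in $\U(3)$, nor whether the bound $\dim Y\le n-1$ for $G=\U(n)$ can be
lowered.}
\end{rmk}

\end{document}
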